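\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\cx}{\le_{\mathrm{cx}}}
\newcommand{\CC}{\mathcal C_d(Q)}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{Convex order comparison for multivariate distributions\\ with a prescribed tail envelope}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider the centred random vectors in $\R^d$ whose one-dimensional projections all obey a given tail bound. We determine which rotation invariant laws dominate this class in the convex order. The least admissible dilation of such a law is given, up to constants independent of the dimension, by an explicit formula involving only its norm and one of its coordinates. The formula holds for every tail bound with tail index greater than one, and it contains the subgaussian comparison theorem as a special case. As applications we compute the smallest possible size of a dominating vector and show that a dimension-free comparison exists only for subgaussian tails. We identify the least dominating rotation invariant law for Weibull tails, and we obtain the exact order of the dilation for Laplace and Student comparison vectors.
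\end{abstract}

\section{Introduction}

An integrable random vector $Y$ in $\R^d$ is dominated by $W$ in the \emph{convex order}, written $Y\cx W$, if
\[
\E\,\Phi(Y)\le \E\,\Phi(W)\qquad\text{for all convex }\Phi\colon\R^d\to\R .
\]
When $W$ is explicit, this one relation controls every norm of $Y$, together with its moments and exponential moments. In practice, however, the available information on $Y$ often concerns only the projections $\ip uY$. One would then like to know which $W$ can be used.

The Gaussian case is well understood. Talagrand's majorizing measure theorem \cite{Tal87,Tal21} compares the norms of a subgaussian vector with those of a standard Gaussian vector $G$. Van Handel \cite{vH25} strengthened this to $Y\cx CG$, with $C$ an absolute constant, for all centred $Y$ with subgaussian projections. A short derivation is given by Song and Talagrand \cite{ST26}. In dimension one, the sharp constants for the Gaussian and exponential tail bounds are due to Davis and Power \cite{DP26}, and general tail envelopes are treated by Khribch and Ch\'erief-Abdellatif \cite{KC26b}.

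Much less is known for other tails in higher dimension, where projections do not determine the convex order (see \cite{Gu26}). The closest work is \cite{KC26a}. It shows that no dimension-free comparison holds under Bernstein moment bounds, and it places the least dilation of the multivariate Laplace vector between the orders $d^{1/4}$ and $d$. This leaves open the order of that dilation and, more broadly, the question of which laws dominate the class defined by a given envelope. We answer the broader question for rotation invariant laws.

\subsection{The comparison criterion}

It is convenient to describe a tail bound by its quantiles on the logarithmic scale.

\begin{definition}[Envelope and envelope class]
An \emph{envelope} is a nondecreasing function $Q\colon[0,\infty)\to(0,\infty)$ such that, for some $A\ge1$ and $\gamma\in[0,1)$,
\begin{equation}\label{eq:reg}
Q(h+k)\le Ae^{\gamma k}Q(h)\qquad(h,k\ge0).
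\end{equation}
The class $\CC$ consists of the centred random vectors $Y$ in $\R^d$ with
\[
\P\big(|\ip uY|>Q(h)\big)\le e^{-h}\qquad\text{for all } h\ge0 \text{ and all unit vectors } u .
\]
\end{definition}

Condition \eqref{eq:reg} says that the tail index is at least $1/\gamma>1$. It covers the Weibull envelopes $(1+h)^{1/\alpha}$, $\alpha>0$, and the Pareto envelopes $e^{h/\nu}$, $\nu>1$. It does not require regular variation.

For real $\ell\ge1$ and integers $j\ge0$, $q\ge1$, put
\begin{equation}\label{eq:def}
s(\ell)=\sqrt{\frac{\min(\ell,d)}{d}},\qquad
r(j)=\min_{\ell=1,\dots,d}\frac{Q(j+\ell)}{s(\ell)},\qquad
a(j,q)=\min\{Q(j+q),\,r(j)\}.
\end{equation}
For an integrable real random variable $\zeta$, let $M_j(\zeta)$ be the average of $|\zeta|$ over its upper tail of probability $e^{-j}$. The quantity to be computed is
\[
\kappa(W)=\inf\{\kappa>0:\ Y\cx\kappa W\text{ for all }Y\in\CC\},\qquad \inf\emptyset=\infty .
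\]

\begin{theorem}\label{thm:main}
Let $Q$ be an envelope. Let $W$ be an integrable rotation invariant random vector in $\R^d$, with first coordinate $W_1$, and set
\[
\Lambda(W)=\sup_{j\ge0}\ \max_{1\le q\le d}\ \frac{a(j,q)}{M_j(W_1)+\sqrt{q/d}\;M_j(|W|)},
\]
where $j$ and $q$ are integers. Then
\[
c\,\Lambda(W)\le\kappa(W)\le C\,\Lambda(W),
\]
where $c,C>0$ depend only on $A$ and $\gamma$.
\end{theorem}

The ratio has a simple meaning. Suppose that a vector of the class vanishes outside an event of probability $e^{-j}$, and is spread over about $e^{q}$ directions on that event. Then $a(j,q)$ is, roughly, the largest length it can have. The denominator measures how far $W$ reaches along such directions with the same probability. The theorem says that these simple vectors are the only obstruction to domination.

The class $\CC$ is invariant under rotations. Hence, if any integrable $W$ dominates it, so does the rotation invariant vector obtained by applying an independent uniform rotation to $W$. The criterion is therefore necessary for all laws, after this averaging. We prove sufficiency only for rotation invariant laws. Envelopes of tail index one are not covered, and constants are not optimized.

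\subsection{Overview of the paper}

Section \ref{sec:not} fixes notation and collects the standard results that we use. Section \ref{sec:class} studies the envelope class. It gives a tail bound for arbitrary norms (Section \ref{sec:norms}) and constructs the extremal vectors (Section \ref{sec:extremal}). Theorem \ref{thm:main} is proved in Section \ref{sec:proof}. Section \ref{sec:app} contains the applications.

\section{Notation, tail averages and standard estimates}\label{sec:not}

Constants $c,C,C_1,\dots$ are positive and depend only on $A$ and $\gamma$. Unnumbered ones may change from line to line. We write $G$ for a standard Gaussian vector in $\R^d$ and $\Theta$ for a uniform point of the unit sphere.

Let $\zeta^*$ be the nonincreasing rearrangement of $|\zeta|$ on $(0,1]$. For real $j\ge0$,
\begin{equation}\label{eq:M}
M_j(\zeta)=e^{j}\int_0^{e^{-j}}\zeta^*(t)\,dt=\inf_{b\ge0}\big\{b+e^{j}\,\E(|\zeta|-b)_+\big\}.
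\end{equation}
The functional $M_j$ is subadditive, and $M_j\le M_{j+1}\le eM_j$.

The following estimates for the beta distributed variable $\Theta_1^2$ are standard. There are absolute constants $c_0,C_0>0$ such that, for all $d\ge1$ and $\ell\ge1$,
\begin{equation}\label{eq:sphere}
\P\big(|\Theta_1|\ge c_0s(\ell)\big)\ge e^{-\ell/2},\qquad
\P\big(|\Theta_1|>C_0s(\ell)\big)\le e^{-3\ell}.
\end{equation}
Integrating the second bound gives
\begin{equation}\label{eq:sphere2}
\E\big(|\Theta_1|-C_0s(\ell)\big)_+\le Cs(\ell)e^{-2\ell}.
\end{equation}

We use two further results.
\begin{enumerate}
\item \emph{Majorizing measure theorem} \cite{Tal87,Tal21}. Let $T\subset\R^d$ be compact and nonempty. There are sets $T_n\subset T$ with $|T_n|\le2^{2^n}$, and maps $\pi_n\colon T\to T_n$, such that for all $t\in T$ we have $\pi_nt\to t$ and
\begin{equation}\label{eq:mmt}
\sum_{n\ge0}2^{n/2}\,|\pi_{n+1}t-\pi_nt|\le C\,\E\sup_{t'\in T}\ip{t'}G .
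\end{equation}
\item \emph{Gaussian matrices} \cite{DS01}. A $k\times d$ matrix with independent standard Gaussian entries has operator norm greater than $\sqrt k+\sqrt d+t$ with probability at most $e^{-t^2/2}$.
\end{enumerate}

An integrable rotation invariant vector can be written as $W=R\Theta$. Here $R=R^*(U)$ has the law of $|W|$, and $U$ is uniform on $(0,1)$ and independent of $\Theta$. For integers $i,j\ge0$ we set
\[
R_i=R^*(e^{-i}),\qquad S_i=\{e^{-i-1}<U\le e^{-i}\},\qquad
\Delta_j=\max_{0\le i<j}R_i\,s(j-i),
\]
with $\Delta_0=0$. Thus $R_i\le R\le R_{i+1}$ on the shell $S_i$, and $\Delta_j$ is nondecreasing in $j$. The quantity $\Delta_j$ records the large values of $W_1$ that come from an untypical direction $\Theta$.

\begin{lemma}\label{lem:coord}
For every integer $j\ge0$,
\[
M_j(W_1)\le C\big(\Delta_j+M_j(R)/\sqrt d\big).
\]
In particular $M_j(W_1)\le Cs(1+j)M_j(R)$.
\end{lemma}

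\begin{proof}
Put $\beta=\sqrt2\,\Delta_j+M_j(R)/\sqrt d$ and take $b=C_0\beta$ in \eqref{eq:M}. Since $\E|\Theta_1|\le1/\sqrt d$, the event $\{U\le e^{-j}\}$ contributes at most $M_j(R)/\sqrt d$ to $e^j\E(|W_1|-b)_+$.

Now let $i<j$ and $k=j-i$. We have $R_{i+1}s(k)\le\beta$. For $k=1$ this follows from $R_j\le M_j(R)$, and for $k\ge2$ from $s(k)\le\sqrt2\,s(k-1)$. By \eqref{eq:sphere2}, the shell $S_i$ contributes at most
\[
e^{j-i}R_{i+1}\,\E\big(|\Theta_1|-C_0s(k)\big)_+\le C\beta e^{-k}.
\]
Summing over $k$ gives the first claim. The second follows from $\Delta_j\le s(1+j)R_j$.
\end{proof}

\section{The envelope class}\label{sec:class}

We first record three consequences of \eqref{eq:reg} and \eqref{eq:def}. For integers $j,k\ge0$ and $q\ge1$,
\begin{equation}\label{eq:agrow}
r(j+k)\le Ae^{\gamma k}r(j),\qquad a(j+k,q)\le Ae^{\gamma k}a(j,q+k).
\end{equation}
Moreover $r(j)\le Q(j+d)$, so that $a(j,q)=r(j)$ for all $q\ge d$.

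\subsection{Tail bounds for norms}\label{sec:norms}

\begin{lemma}\label{lem:eucl}
If $Y\in\CC$, then $\P(|Y|>r(j)/c_0)\le e^{-j}$ for every integer $j\ge0$.
\end{lemma}

\begin{proof}
Let $\ell$ attain the minimum in \eqref{eq:def}, and let $\Theta$ be independent of $Y$. By \eqref{eq:sphere},
\[
e^{-\ell}\,\P\big(|Y|>r(j)/c_0\big)\le\P\big(|\ip\Theta Y|>Q(j+\ell)\big)\le e^{-j-\ell}.\qedhere
\]
\end{proof}

The next result combines this lemma with chaining. Starting the chain at a late level is a standard device; see for instance \cite{Di15}.

\begin{prop}\label{prop:norm}
Let $Y\in\CC$, let $j\ge0$ be an integer, and let $D,\rho\ge0$ satisfy
\begin{equation}\label{eq:pair}
a(j,q)\le D+\rho\sqrt q\qquad\text{for all integers } q\ge1 .
\end{equation}
Then, for every seminorm $\|\cdot\|$ on $\R^d$ and $\sigma=\max_{|x|\le1}\|x\|$,
\[
\P\Big(\|Y\|>C_1\big(D\sigma+\rho\,\E\|G\|\big)\Big)\le e^{-j}.
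\]
\end{prop}

\begin{proof}
By a limiting argument we may assume $\rho>0$. Write $\|x\|=\sup_{t\in T}\ip tx$ with $T$ compact and symmetric, so that $\sigma=\max_T|t|\le C\,\E\|G\|$. Take $T_n$ and $\pi_n$ as in \eqref{eq:mmt}. Let $n_0\ge0$ be the least integer with $\rho2^{n_0/2}\ge D$. Then $\rho2^{n_0/2}\le\rho+\sqrt2D$.

For $n\ge n_0$ let $V_n=T_n\cup(T_{n+1}-T_n)$, a set of at most $2\cdot8^{2^n}$ vectors. Consider the event on which $|Y|\le r(j+1)/c_0$ and
\[
|\ip vY|\le|v|\,Q(j+2^{n+3})\qquad\text{for all }n\ge n_0,\ v\in V_n .
\]
By Lemma \ref{lem:eucl} and the union bound, its complement has probability at most
\[
e^{-j}\Big(e^{-1}+2\sum_{n\ge0}(8e^{-8})^{2^n}\Big)\le e^{-j}.
\]
On this event we also have $|\ip vY|\le|v||Y|\le C|v|\,r(j)$. Therefore, for $n\ge n_0$ and $v\in V_n$,
\[
|\ip vY|\le C|v|\,a(j,2^{n+3})\le C|v|\big(D+\rho2^{(n+3)/2}\big)\le C\rho\,2^{n/2}|v| .
\]
Writing $t=\pi_{n_0}t+\sum_{n\ge n_0}(\pi_{n+1}t-\pi_nt)$ and using \eqref{eq:mmt}, we obtain
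\[
\|Y\|\le C\sigma(\rho+D)+C\rho\,\E\|G\|\le C_1\big(D\sigma+\rho\,\E\|G\|\big).\qedhere
\]
\end{proof}

\subsection{Extremal vectors}\label{sec:extremal}

As in \cite{KC26a}, the lower bound is tested on maxima of linear forms.

\begin{prop}\label{prop:extremal}
Let $j\ge0$ and $1\le q\le d$ be integers. There exist $Y\in\CC$ and a seminorm $F$ with the following two properties.
\begin{enumerate}
\item[(i)] $M_j(F(Y))\ge c\,a(j,q)$.
\item[(ii)] $M_j(F(W))\le C\big(M_j(W_1)+s(q)M_j(|W|)\big)$ for every integrable rotation invariant $W$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $N=\lceil e^{2q}\rceil\ge8$, and let $g_1,\dots,g_N$ be independent copies of $G$. For each $k\le N$, apply the Gaussian matrix bound to every $k$-element subfamily, with $t=4\sqrt{k\log(eN/k)}$. Since $\binom Nk\le(eN/k)^k$, the total probability of failure is at most $\sum_{k\ge1}e^{-7k}<0.01$. By Chebyshev's inequality, $\sum_i|g_i|^2\ge Nd/4$ with probability at least $5/9$.

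Hence there is a realization for which the vectors $v_i=g_i/\sqrt d$ satisfy $\frac1N\sum_i|v_i|^2\ge\frac14$ and, for all unit $u$ and all $k\le N$,
\begin{equation}\label{eq:design}
\#\{i:\ |\ip u{v_i}|>\tau_k\}<k,\qquad \tau_k=\frac1{\sqrt k}+5\sqrt{\frac{\log(eN/k)}d}.
\end{equation}
Since $\log(eN)\le4d$, the case $k=1$ gives $|v_i|\le11$.

Let $I$ be uniform on $\{1,\dots,N\}$, let $\varepsilon$ be a uniform sign, and let $B$ be an event of probability $e^{-j}$, all three independent. With $a=a(j,q)$ and a constant $\delta>0$ to be chosen, put
\[
Y=\delta a\,\varepsilon\,v_I\mathbf 1_B,\qquad F(x)=\max_{i\le N}|\ip{v_i}x| .
\]

\emph{Membership of the class.} The vector $Y$ is centred, and the required tail bound is trivial for $h\le j$. Let $h=j+\ell$ with $\ell>0$, and put $k=\lfloor Ne^{-\ell}\rfloor+1\le N$. By \eqref{eq:design},
\[
\P\big(|\ip uY|>\delta a\tau_k\big)\le e^{-j}(k-1)/N\le e^{-h}.
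\]
It remains to check that $a\tau_k\le CQ(h)$. Since $k\ge\max(1,e^{2q-\ell})$, condition \eqref{eq:reg} gives
\[
a/\sqrt k\le Q(j+q)\,e^{-(q-\ell)_+}\le AQ(h).
\]
Next let $\ell'=\min(\lceil\ell\rceil,d)$. Then $\log(eN/k)\le1+\min(\ell,2q+1)\le4\ell'$, and so
\[
a\sqrt{\log(eN/k)/d}\le2r(j)s(\ell')\le2Q(j+\ell')\le2AeQ(h).
\]
Thus $Y\in\CC$ for $\delta=1/(A+10Ae)$.

\emph{Proof of (i).} We have $M_j(F(Y))\ge\E[F(Y)\mid B]\ge\delta a\,\E|v_I|^2\ge\delta a/4$.

\emph{Proof of (ii).} By \eqref{eq:sphere} and the union bound, for every $\ell\ge0$,
\[
\P\big(F(\Theta)>11C_0s(q+\ell)\big)\le Ne^{-3(q+\ell)}\le e^{-\ell}.
\]
For $\ell<1$ we have $s(q+\ell)\le\sqrt2s(q)$. For $\ell\ge1$ we have $s(q+\ell)\le s(q)+s(\ell)$, and $\Theta_1^*(e^{-\ell})\ge c_0s(\ell)$ by \eqref{eq:sphere}. Hence $F(\Theta)$ is stochastically dominated by $C(s(q)+|\Theta_1|)$. Multiplying by the independent factor $R$ and using the subadditivity of $M_j$ gives (ii).
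\end{proof}

\section{Proof of the comparison criterion}\label{sec:proof}

\subsection{The lower bound}

Let $\kappa$ be such that $Y\cx\kappa W$ for all $Y\in\CC$. Fix $j$ and $q$, and take $Y$ and $F$ from Proposition \ref{prop:extremal}. The functions $(F-b)_+$ are convex, so \eqref{eq:M} gives $M_j(F(Y))\le\kappa M_j(F(W))$. Properties (i) and (ii) then yield $c\,\Lambda(W)\le\kappa$.

\subsection{The upper bound}

We may assume that $\Lambda(W)$ is finite and, by scaling, equal to $1$. We use Lemma \ref{lem:coord} and the fact that $a(j,q)=a(j,d)$ for $q\ge d$. They give, for all integers $j\ge0$ and $q\ge1$,
\begin{equation}\label{eq:hyp}
a(j,q)\le C_2\big(\Delta_j+\sqrt{q/d}\,M_j(R)\big).
\end{equation}
This suggests applying Proposition \ref{prop:norm} at each level $j$ with $\rho$ of order $M_j(R)/\sqrt d$. That choice is too generous. The number $M_j(R)$ is an average over all later shells, so a single shell of $W$ could be charged by arbitrarily many levels. The next lemma gives a choice that can be summed.

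\begin{lemma}\label{lem:select}
Put $D_j=2C_2\Delta_j$. There are numbers $\rho_j\ge0$ such that $(D_j,\rho_j)$ satisfies \eqref{eq:pair} for every $j$, and
\begin{equation}\label{eq:hlp}
\sum_{j\ge0}e^{-j}\,\psi(\rho_j/C_3)\le\E\,\psi(R/\sqrt d)
\end{equation}
for every nondecreasing convex $\psi\colon[0,\infty)\to[0,\infty)$ with $\psi(0)=0$.
\end{lemma}

\begin{proof}
Call a pair $(j,q)$ \emph{active} if $a(j,q)>D_j$. Set
\[
\rho_j=\sup\{a(j,q)/\sqrt q:\ (j,q)\text{ active}\},
\]
with $\rho_j=0$ if there is no such $q$. Then \eqref{eq:pair} holds, and \eqref{eq:hyp} gives $\rho_j\le2C_2M_j(R)/\sqrt d$.

Suppose that $\rho_i>0$, so that $r(i)>D_i$. If $(i+k,q)$ is active, then $Q(i+k+q)>D_{i+k}\ge D_i$. Therefore $(i,q+k)$ is active as well. By \eqref{eq:agrow},
\[
a(i+k,q)\le Ae^{\gamma k}a(i,q+k)\le Ae^{\gamma k}\rho_i\sqrt{q+k}.
\]
Hence $\rho_{i+k}\le Ae^{\gamma k}\sqrt{1+k}\,\rho_i$. Since $\gamma<1$, there is a constant $C_3$ such that
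\begin{equation}\label{eq:sum}
\sum_{j\ge i}e^{-j}\rho_j\le C_3\,e^{-i}M_i(R)/\sqrt d\qquad\text{whenever }\rho_i>0 .
\end{equation}

Every admissible $\psi$ is a nonnegative mixture of the functions $(\,\cdot-b)_+$ with $b\ge0$, so it suffices to prove \eqref{eq:hlp} for these. If $\rho_j\le C_3b$ for all $j$, there is nothing to prove. Otherwise let $i$ be the first index with $\rho_i>C_3b$. By \eqref{eq:sum} and \eqref{eq:M},
\[
\sum_je^{-j}\Big(\frac{\rho_j}{C_3}-b\Big)_+
\le\sum_{j\ge i}e^{-j}\frac{\rho_j}{C_3}-e^{-i}b
\le e^{-i}\Big(\frac{M_i(R)}{\sqrt d}-b\Big)
\le\E\Big(\frac R{\sqrt d}-b\Big)_+ .\qedhere
\]
\end{proof}

\emph{Step 1: reduction to even test functions.} Let $Y\in\CC$ and let $Y'$ be an independent copy of $Y$. Then $Y\cx Y-Y'$ by Jensen's inequality, and $(Y-Y')/(4A)\in\CC$ by \eqref{eq:reg}. We may therefore assume that $Y$ is symmetric. Since $W$ is symmetric too, it suffices to consider even convex functions $\Phi$ with $\Phi(0)=0$. For such $\Phi$ and $t\ge0$, set
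\[
\phi(t)=\max_{|x|\le t}\Phi(x),\qquad \psi(t)=\E\,\Phi(t\sqrt d\,\Theta).
\]
The function $\psi$ is convex and nondecreasing, with $\psi(0)=0$.

\emph{Step 2: quantiles of $\Phi(Y)$.} We pass to the gauge of a sublevel set, as in \cite{ST26}. Fix $j\ge1$ and $b>b_j:=\phi(D_j)+\psi(\rho_j)$. Let $\|\cdot\|$ be the seminorm with unit ball $\{\Phi\le b\}$. Since $\phi(D_j)<b$, we have $D_j\sigma\le1$. By convexity $\|x\|\le1+\Phi(x)/b$. As $\E|G|\le\sqrt d$, it follows that
\[
\rho_j\,\E\|G\|\le\E\|\rho_j\sqrt d\,\Theta\|\le2 .
\]
Proposition \ref{prop:norm} now gives $\P(\Phi(Y/3C_1)>b)\le e^{-j}$. Let $b$ decrease to $b_j$ and integrate the quantile function of $\Phi(Y/3C_1)$. This gives
\begin{equation}\label{eq:step2}
\E\,\Phi(Y/3C_1)\le e\sum_{j\ge1}e^{-j}\big(\phi(D_j)+\psi(\rho_j)\big).
\end{equation}

\emph{Step 3: the radial terms.} Apply \eqref{eq:hlp} to $\psi(C_3\,\cdot)$ to obtain
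\begin{equation}\label{eq:step3}
\sum_je^{-j}\psi(\rho_j)\le\E\,\psi(C_3R/\sqrt d)=\E\,\Phi(C_3W).
\end{equation}

\emph{Step 4: the directional terms.} Put $C_4=2C_2/c_0$. Fix integers $i\ge0$ and $\ell\ge1$, and let $t=2C_2R_is(\ell)$. Choose a unit vector $v$ with $\Phi(tv)=\phi(t)$. The conditional mean of $\Theta$ given $\ip\Theta v$ is $\ip\Theta vv$. By Jensen's inequality and \eqref{eq:sphere},
\[
\E\,\Phi(C_4R_i\Theta)\ge\E\,\Phi\big(C_4R_i\ip\Theta vv\big)\ge e^{-\ell/2}\phi(t).
\]
Since $R\ge R_i$ on $S_i$ and $\P(S_i)\ge e^{-i}/2$, this gives
\[
e^{-i-\ell}\,\phi\big(2C_2R_is(\ell)\big)\le2e^{-\ell/2}\,\E\big[\Phi(C_4W)\mathbf 1_{S_i}\big].
\]
Each $D_j$ with $j\ge1$ equals $2C_2R_is(\ell)$ for some $i$ and $\ell$ with $i+\ell=j$. Summing over all $i$ and $\ell$, and using that the shells are disjoint, we find
\begin{equation}\label{eq:step4}
\sum_{j\ge1}e^{-j}\phi(D_j)\le4\,\E\,\Phi(C_4W).
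\end{equation}

\emph{Conclusion.} By \eqref{eq:step2}, \eqref{eq:step3} and \eqref{eq:step4},
\[
\E\,\Phi(Y/3C_1)\le5e\,\E\,\Phi(C_5W),\qquad C_5=\max(C_3,C_4).
\]
Since $\lambda\Phi(x)\le\Phi(\lambda x)$ for $\lambda\ge1$, the right-hand side is at most $\E\,\Phi(5eC_5W)$. Hence $Y\cx CW$, and Theorem \ref{thm:main} is proved. \qed

\section{Applications}\label{sec:app}

\subsection{The size of a dominating vector}

A vector whose coordinates are of order one has norm of order $\sqrt d$. The first application measures how much larger a dominating vector must be. It makes no invariance assumption.

\begin{cor}\label{cor:size}
Let $m_d$ be the infimum of $\E|W|/\sqrt d$ over all integrable $W$ such that $Y\cx W$ for every $Y\in\CC$. Put
\[
k_d=\max_{1\le q\le d}\frac{\min\{Q(q),r(0)\}}{\sqrt q}.
\]
Then $c\,k_d\le m_d\le C\,k_d$. In particular, $\sup_dm_d<\infty$ if and only if $\sup_{q\ge1}Q(q)/\sqrt q<\infty$.
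\end{cor}

\begin{proof}
For the lower bound we may average $W$ over rotations, which does not change $\E|W|$. Since $\E|W_1|\le\E|W|/\sqrt d$, the terms with $j=0$ in Theorem \ref{thm:main} give $a(0,q)\le C\sqrt{q/d}\,\E|W|$.

For the upper bound take $W=k_d\sqrt d\,U^{-\gamma}\Theta$. Then $\E|W|=k_d\sqrt d/(1-\gamma)$, and
\[
a(j,q)\le Ae^{\gamma j}a(0,q)\le Ae^{\gamma j}k_d\sqrt q\le A\sqrt{q/d}\,M_j(|W|).
\]
Hence $\Lambda(W)\le A$, and $CW$ dominates the class.

Clearly $k_d\le\sup_qQ(q)/\sqrt q$, and this supremum is finite if $Q$ is bounded. If $Q$ is unbounded, then $r(0)\ge\min\{Q(\sqrt d),Q(0)d^{1/4}\}$ tends to infinity with $d$. For each fixed $q$ we then have $k_d\ge Q(q)/\sqrt q$ for all large $d$. This proves the last assertion.
\end{proof}

\begin{example}[Gaussian tails]
Let $Q(h)=\sqrt{1+h}$ and $W=G$. Then $M_j(W_1)\ge c\sqrt{1+j}$ and $M_j(|W|)\ge c\sqrt d$, so $\Lambda(G)\le C$. This is the subgaussian comparison theorem of \cite{vH25}. Corollary \ref{cor:size} shows that it has no dimension-free analogue for any heavier envelope.
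\end{example}

\begin{example}[Polynomial tails and the Student vector]
Let $Q(h)=e^{h/\nu}$ with $\nu>1$. In this example, constants depend on $\nu$. We have $r(j)\asymp\sqrt d\,e^{j/\nu}$, and hence
\[
m_d\asymp\max_{1\le q\le d}\frac{\min\{e^{q/\nu},\sqrt d\}}{\sqrt q}\asymp\sqrt{\frac d{\log(1+d)}} .
\]
The standard Student vector $W$ with $\nu$ degrees of freedom satisfies $M_j(W_1)\asymp e^{j/\nu}$ and $M_j(|W|)\asymp\sqrt d\,e^{j/\nu}$. Thus $\kappa(W)\asymp\sqrt{d/\log(1+d)}$ as well.
\end{example}

\subsection{The least dominating law for Weibull tails}

In this subsection $Q(h)=(1+h)^{1/\alpha}$ with $0<\alpha\le2$, and constants depend on $\alpha$. Let $\mathcal E$ be a standard exponential variable independent of $\Theta$ and $G$. Define
\[
f(J)=J^{1/\alpha}\Big(1+\frac dJ\Big)^{1-\alpha/4}\quad(J\ge1),\qquad W_\alpha=f(1+\mathcal E)\,\Theta .
\]

\begin{cor}\label{cor:weibull}
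Every $Y\in\CC$ satisfies $Y\cx CW_\alpha$. Conversely, if an integrable rotation invariant $W$ dominates $\CC$, then $W_\alpha\cx CW$.
\end{cor}

\begin{proof}
Write $J=1+j$. The logarithmic derivative $Jf'(J)/f(J)$ lies in $[0,1/\alpha]$, so $M_j(|W_\alpha|)\asymp f(J)$. From \eqref{eq:def} one finds $r(j)\asymp J^{1/\alpha}\sqrt{1+d/J}$, the minimum being attained up to constants at $\ell=\min(J,d)$. For $J\le d$ this gives
\begin{equation}\label{eq:opt}
\max_{J\le q\le d}\frac{a(j,q)}{s(q)}\asymp\max_{J\le q\le d}\sqrt{\frac dq}\,\min\Big\{q^{1/\alpha},\,J^{1/\alpha}\sqrt{\frac dJ}\Big\}\asymp f(J),
\end{equation}
where the maximum is attained at $q\asymp J(d/J)^{\alpha/2}$.

We first bound $\Lambda(W_\alpha)$. The terms with $q\ge J$ are controlled by \eqref{eq:opt}. For $q<J$ we have $a(j,q)\le CJ^{1/\alpha}$. The event $\{\mathcal E\ge j/2,\ |\Theta_1|\ge c_0s(J)\}$ has probability at least $e^{-j-1}$. On it, the first coordinate of $W_\alpha$ has modulus at least $cf(J)s(J)\ge cJ^{1/\alpha}$. These terms are therefore bounded too, and the first assertion follows from Theorem \ref{thm:main}.

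Now let $W=R\Theta$ dominate the class. By Theorem \ref{thm:main} and Lemma \ref{lem:coord},
\[
a(j,q)\le Cs(q)M_j(R)\qquad\text{for }\min(J,d)\le q\le d .
\]
Use \eqref{eq:opt} if $J\le d$, and take $q=d$ if $J>d$. In both cases $M_j(|W_\alpha|)\le CM_j(R)$. This holds for integer $j$, and hence, with a larger constant, for all real $j\ge0$. By the Hardy--Littlewood--P\'olya theorem, $\E\,\psi(|W_\alpha|)\le\E\,\psi(CR)$ for all nondecreasing convex $\psi$. For convex $\Phi$, the function $\psi(t)=\E\,\Phi(t\Theta)$ is of this kind. Therefore $W_\alpha\cx CW$.
\end{proof}

\begin{example}[Gaussian scale mixtures and the Laplace vector]
The projections of $L_\alpha=\mathcal E^{1/\alpha-1/2}G$ have Weibull tails of index $\alpha$, and $M_j(|L_\alpha|)\asymp J^{1/\alpha}\sqrt{1+d/J}$. By Corollary \ref{cor:weibull} and the last step of its proof,
\[
\kappa(L_\alpha)\asymp\sup_{j\ge0}\frac{M_j(|W_\alpha|)}{M_j(|L_\alpha|)}\asymp\sup_{J\ge1}\Big(1+\frac dJ\Big)^{(2-\alpha)/4}\asymp d^{(2-\alpha)/4}.
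\]
For $\alpha=1$, the vector $L_1$ is a multiple of the multivariate Laplace vector. The Bernstein class with fixed parameters lies between two fixed dilates of $\CC$. The lower bound $d^{1/4}$ of \cite{KC26a} is therefore the true order.
\end{example}

\begin{rem}
The dilated Laplace vector is not the least dominating law. For $\alpha=1$ the least one has radius of order $d^{3/4}(1+\mathcal E)^{1/4}+\mathcal E$. At probability level $e^{-j}$, this is smaller than the radius of $d^{1/4}L_1$ by a factor of order $\min(1+j,d)^{1/4}$.
\end{rem}

\begin{thebibliography}{99}
\bibitem{DS01} K.~R. Davidson and S.~J. Szarek. Local operator theory, random matrices and Banach spaces. In \emph{Handbook of the Geometry of Banach Spaces}, Vol.~I, 317--366. North-Holland, 2001.
\bibitem{DP26} D.~Davis and S.~Power. The sharp one-dimensional convex sub-Gaussian comparison constant. arXiv:2604.03170, 2026.
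\bibitem{Di15} S.~Dirksen. Tail bounds via generic chaining. \emph{Electron. J. Probab.} 20, 2015.
\bibitem{Gu26} O.~Gu\'eant. Convex order beyond dimension one: projection tests, counterexamples and Gaussian mixtures. arXiv:2610.07404, 2026.
\bibitem{KC26a} E.~M. Khribch and B.-E. Ch\'erief-Abdellatif. Convex-order comparison under Bernstein moment bounds: sharp constants and dimensional obstructions. arXiv:2609.02398, 2026.
\bibitem{KC26b} E.~M. Khribch and B.-E. Ch\'erief-Abdellatif. Convex order under a tail envelope. arXiv:2612.04017, 2026.
\bibitem{ST26} A.~Song and M.~Talagrand. A very short proof of the subgaussian convex-order comparison theorem. arXiv:2610.07876, 2026.
\bibitem{Tal87} M.~Talagrand. Regularity of Gaussian processes. \emph{Acta Math.} 159, 99--149, 1987.
\bibitem{Tal21} M.~Talagrand. \emph{Upper and Lower Bounds for Stochastic Processes}, 2nd edition. Springer, 2021.
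\bibitem{vH25} R.~van Handel. On the subgaussian comparison theorem. Preprint, 2025.
\end{thebibliography}

\end{document}
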